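# Minimax $L_2$-Separation Rates in Testing Ellipsoidal Regularity over Arbitrary Solid Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function $f$ from a class $\Theta$ is observed in Gaussian white noise of variance $1/n$. We test whether $f$ lies in an ellipsoid $\mathcal E$ or is $\rho$-separated from it in $L_2$. Gutzeit showed that for Sobolev balls $\mathcal E=B_s(R)$ and $\Theta=B_t(R)$ with $s>t$, the minimax separation rate is that of signal detection. We prove that for *every* ellipsoid and *every* class that is closed under shrinking coordinates, the separation radius is at most a universal constant times the detection radius, uniformly in the error probability $\eta$. For ellipsoids aligned with the basis we identify the rate through a fixed-point equation. The matching lower bound requires an arbitrarily small margin, which cannot be omitted in general. For Sobolev balls this settles all $s,t>0$ and all radii:
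$$\rho^*\asymp\Big(\frac{\sqrt{\ln(1/\eta)}}{n}\Big)^{\frac{\max\{2t,\,4(t-s)\}}{4t+1}}+\sqrt{\frac{\ln(1/\eta)}{n}} .$$

**Keywords:** minimax hypothesis testing, composite null hypothesis, Gaussian white noise, ellipsoid, solid class.

## 1. Introduction

We observe
$$\mathrm dY(x)=f(x)\,\mathrm dx+n^{-1/2}\,\mathrm dB(x),\qquad x\in[0,1],$$
where $B$ is a Brownian motion and $f\in L_2$ is unknown. Probabilities and expectations under $f$ are denoted by $\mathbb P_f$ and $\mathbb E_f$. Procedures may be randomised.

### Testing problem

Given $\Theta,\mathcal E\subseteq L_2$, consider
$$H_0:\ f\in\mathcal E\cap\Theta\qquad\text{vs.}\qquad H_1:\ f\in\Theta,\ \ \operatorname{dist}(f,\mathcal E)>\rho ,$$
with the distance taken in $L_2$. The separation radius at level $\eta$ is
$$\rho^*(\mathcal E,\Theta)=\inf\Big\{\rho>0:\ \exists\,\varphi:\ \sup_{H_0}\mathbb P_f(\varphi=1)+\sup_{H_1}\mathbb P_f(\varphi=0)\le\eta\Big\}.$$
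Signal detection is the case $\mathcal E=\{0\}$.

Gutzeit [13] proved that $\rho^*(B_s(R),B_t(R))\asymp n^{-2t/(4t+1)}$ for $s>t$, so that the size of the null hypothesis plays no role. We show that this phenomenon needs no Sobolev structure. It is enough that $\mathcal E$ is an ellipsoid and that $\Theta$ is solid. We also determine when, and by how much, the composite problem is easier than signal detection.

### Related questions and literature

The closest works are [13] and Carpentier [8], who obtained the same rate for balls of $B_{s,2,\infty}$ type. Earlier, the method of Bull and Nickl [6] gave an upper bound that also involves the estimation rate under the null.

Blanchard, Carpentier and Gutzeit [4] found the rate for Euclidean balls in $\mathbb R^d$. They also showed that a convex null can be nearly as hard to test as $f$ is to estimate, so some restriction on the shape of $\mathcal E$ is needed. Tolerant testing in $\ell_p$ norms is studied in [16]. Null hypotheses of the form $Q(f)=0$, with $Q$ quadratic and separation measured by $Q$, are studied in [10].

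For signal detection see [2, 14, 19], and [17] for the dependence on the error probabilities. Li and Neykov [20] characterise the detection radius of quadratically convex orthosymmetric classes. There a fixed set of coordinates suffices. For sparse classes and $\ell_p$-bodies with $p<2$, the coordinates have to be chosen from the data, as in the thresholding procedures of [7, 9, 19]. Our main tool, Theorem 3.1, provides such a choice for every solid class.

Jia and Polyanskiy [15] compare detection with estimation over convex orthosymmetric classes, up to a logarithm. Their idea of extracting an undetectable prior from the failure of an estimator is also at the root of our argument. We further use the posterior martingale familiar from stochastic localisation [12], and reverse hypercontractivity [5, 21].

## 2. Setting

### Sequence model and classes

Fix an orthonormal basis and identify $f$ with its coefficients $(f_i)$. We observe $Y_i=f_i+n^{-1/2}\xi_i$ with independent standard normal $\xi_i$. The index set may also be finite. We write $P_S$ for the projection onto the coordinates in $S$.

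A non-empty class $\Theta$ is **solid** if $f\in\Theta$ and $|g_i|\le|f_i|$ for all $i$ imply $g\in\Theta$. Examples are Besov bodies, weak $\ell_p$ balls, sparse vectors, and arbitrary unions and intersections of these. We assume neither convexity nor boundedness.

An **ellipsoid** is a set $\mathcal E=h_0+A\mathbb B$, where $\mathbb B$ is the closed unit ball of $L_2$, $h_0\in L_2$, and $A\ge0$ is a bounded self-adjoint operator. It is **aligned** if $h_0=0$ and $A=\operatorname{diag}(a_i)$ with all $a_i>0$.

As in [13], take a wavelet basis with $2^j$ elements at level $j\ge2$, and let $P_j$ project onto level $j$. The Sobolev ball
$$B_s(R)=\Big\{f:\ \sum_{j\ge2}4^{js}\|P_jf\|^2\le R^2\Big\}$$
is both a solid class and an aligned ellipsoid.

Throughout, $\Theta$ is solid, $\eta\in(0,1/12]$ and $L=\ln(1/\eta)$. The letters $C,c$ denote positive universal constants that may change from line to line.

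### Detection radii

A *weight* is a sequence $w$ with $0<\inf_i w_i\le\sup_i w_i\le1$. Put $\|f\|_w^2=\sum_iw_if_i^2$. Let $\delta(w)=\delta_n(w)$ be the separation radius, at level $\eta$, for testing $f=0$ against $f\in\Theta$, $\|f\|_w>\rho$. Thus $\delta(\mathbf 1)=\rho^*(\{0\},\Theta)$, which we assume to be finite. We set
$$\bar\delta(w)=\delta(w)+\sqrt{L/n}.$$

### The critical radius of an aligned ellipsoid

Let $\mathcal E$ be aligned and $\Theta\not\subseteq\mathcal E$. Define
$$\mathcal S=\Big\{h:\sum_i\frac{h_i^2}{a_i^2}=1\Big\},\qquad \ell(h)=\Big(\sum_i\frac{h_i^2}{a_i^4}\Big)^{-1/2},\qquad \ell=\sup_{h\in\mathcal S\cap\Theta}\ell(h).$$
Here $\ell(h)$ is the distance from the origin to the tangent hyperplane at $h$. We have $0<\ell\le\sup_ia_i$, and $\ell=\sup_ia_i$ if $\mathcal E\subseteq\Theta$.

For $\lambda>0$ let $w^\lambda_i=\lambda/(\lambda+a_i^2)$. If $\lambda\le\lambda'$, then $w^\lambda\le w^{\lambda'}\le(\lambda'/\lambda)w^\lambda$. Hence
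$$\delta(w^\lambda)^2\ \text{ is non-decreasing in }\lambda,\qquad \delta(w^\lambda)^2/\lambda\ \text{ is non-increasing in }\lambda. \tag{2.1}$$
These functions are positive, and by (2.1) they are continuous. So there is a unique $r>0$ with
$$r=\delta(w^{\ell r}). \tag{2.2}$$
Finally, put
$$d_{\max}=\sup_{f\in\Theta}\operatorname{dist}(f,\mathcal E),\qquad \rho_0=\min\big\{d_{\max},\ r+\sqrt{L/n}\big\}.$$

## 3. Main results

### 3.1 Upper bounds

#### The test

The test first selects coordinates. The following theorem says that every solid class behaves as if it had the dimension suggested by its detection radius.

**Theorem 3.1.** For every weight $w$ there is a data-driven finite set $\widehat S$ such that
$$\sum_{i\in\widehat S}w_i^2\le C\,\frac{n^2\bar\delta(w)^4}{L}\quad\text{always},\qquad \inf_{f\in\Theta}\mathbb P_f\big(\|f-P_{\widehat S}f\|_w\le C\bar\delta(w)\big)\ge1-\frac\eta8 .$$

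The idea of the proof is as follows. Suppose a prior leaves much energy on coordinates whose posterior second moment is small. Keeping only these coordinates gives a large signal that is hard to detect. This is not yet a contradiction, because that signal depends on the noise. Lemma 5.1 removes the dependence at the cost of a constant factor.

The test then uses Lagrange duality. For injective $A$, let
$$W_\lambda=\lambda(\lambda+A^2)^{-1},\qquad \phi_v(\lambda)=\langle v,W_\lambda v\rangle-\lambda\qquad(\lambda\ge0,\ W_0=0).$$
Then $\operatorname{dist}(v,A\mathbb B)^2=\sup_\lambda\phi_v(\lambda)$. We split the data into three independent copies, compute $\widehat S$ from the first, and form
$$\widehat\phi(\lambda)=\big\langle P_{\widehat S}Y'-h_0,\ W_\lambda(P_{\widehat S}Y''-h_0)\big\rangle-\lambda \tag{3.1}$$
from the other two. We reject when $\widehat\phi(\lambda)$ is large for some $\lambda$. Because $W_\lambda$ is monotone in $\lambda$, this scan costs only a constant factor.

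**Theorem 3.2.** For every solid class $\Theta$ and every ellipsoid $\mathcal E$, with any centre and any axes,
$$\rho^*(\mathcal E,\Theta)\le C\,\rho^*(\{0\},\Theta).$$
Moreover, there is an estimator $\widehat d$ with
$$\sup_{f\in\Theta}\mathbb P_f\big(|\widehat d-\operatorname{dist}(f,\mathcal E)|>C\rho^*(\{0\},\Theta)\big)\le\eta/4 .$$

For example, let $\Theta$ be a Besov body of smoothness $t$ and integrability $1\le p<2$, with $tp>1$. By the detection rate of [19], at fixed $\eta$ every ellipsoid can be tested at rate $n^{-2t'/(4t'+1)}$, where $t'=t-\frac1{2p}+\frac14$.

For aligned ellipsoids the bound can be refined.

**Theorem 3.3.** If $\mathcal E$ is aligned and $\Theta\not\subseteq\mathcal E$, then $\rho^*(\mathcal E,\Theta)\le C\rho_0$. The test achieving this controls its type-I error on all of $\mathcal E$, not only on $\mathcal E\cap\Theta$.

### 3.2 Lower bound

**Theorem 3.4.** In the setting of Theorem 3.3, let $\epsilon\in(0,1]$ and $h\in\mathcal S\cap\Theta$. If $\Theta'$ contains $\Theta$ and $h+\epsilon\Theta$, then
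$$\rho^*(\mathcal E,\Theta')\ge c\,\epsilon^2\,\frac{\ell(h)}{\ell}\,\rho_0 .$$

Letting $\ell(h)\to\ell$, we obtain for every solid class
$$\rho^*(\mathcal E,\Theta)\le C\rho_0,\qquad \rho^*(\mathcal E,\Theta+\epsilon\Theta)\ge c\epsilon^2\rho_0 .$$
If $\Theta$ is convex and $\mathcal E\subseteq(1-\epsilon)\Theta$, as it is in [13], no enlargement is needed:
$$c\epsilon^2\rho_0\le\rho^*(\mathcal E,\Theta)\le C\rho_0 .$$

For a ball of radius $R$ in $\Theta=\mathbb R^d$ and fixed $\eta$, equation (2.2) reads $r^2\asymp\min(1,r/R)\sqrt d/n$. This recovers the rate of [4].

### 3.3 Remark on the relation to [13]

**Corollary 3.5.** Let $s,t,R,R'>0$ be such that $B_t(R')\not\subseteq B_s(R)$. For $L\le n$,
$$\rho^*\big(B_s(R),B_t(R')\big)\asymp\Big(\frac{\sqrt L}{n}\Big)^{\frac{\max\{2t,\,4(t-s)\}}{4t+1}}+\sqrt{\frac Ln},$$
with constants depending only on $s,t,R,R'$.

The hypothesis says only that the alternative is not void. It always holds for $s>t$, and for $s\le t$ it means $R'4^{-t}>R4^{-s}$. At fixed $\eta$ there are three regimes:

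| Range | Separation rate |
|---|---|
| $t\le2s$ | $n^{-2t/(4t+1)}$ |
| $2s\le t\le2s+\frac14$ | $n^{-4(t-s)/(4t+1)}$ |
| $t\ge2s+\frac14$ | $n^{-1/2}$ |

So the independence of $s$ found in [13] persists down to $s=t/2$, and no further. The middle exponent is the one known from the estimation of $\int(f^{(s)})^2$ [3, 11]. For $s>t$, the corollary also replaces the factor $\eta^{-1/2}$ in the upper bound of [13] by the optimal dependence on $\eta$.

## 4. Alternative settings

**Unknown smoothness.** Let $\mathcal E=B_s(R)$, and let $t$ range over a compact interval in $(0,s)$. Apply Theorem 3.3 to the classes $B_t(R)$ on a grid of mesh $1/\ln n$, each at level of order $\eta/\ln n$, and reject if one of the tests rejects. This is valid because each test keeps its level on all of $\mathcal E$. Since $r\le\delta(\mathbf 1)$, the upper bound in (7.2) gives the rate $(\sqrt{\ln\ln n}/n)^{2t/(4t+1)}$ for all these $t$ simultaneously. This is the adaptive detection rate of Spokoiny [22].

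**Larger error levels.** A test of total error $\eta<1$ can be repeated on a number of independent copies, depending only on $\eta$, to reach total error $1/12$. By (5.1) and (2.1), the bounds on $\rho^*$ therefore extend to $\eta\in(1/12,1)$, with constants depending on $\eta$.

**Classes that are not solid.** In this paragraph and the next, fix $\eta$, let $M=d^{1/4}/\sqrt n$, and let $e_1$ be the first basis vector. Theorem 3.2 fails for the double cone
$$\Theta=\Big\{f\in\mathbb R^{d+1}:\ \sum_{i\ge2}f_i^2\le f_1^2\Big\}$$
(compare [23]). The statistic $|Y_1|$ shows that its detection radius is of order $n^{-1/2}$. But testing the segment $\mathcal E=[-M,M]e_1$ contains $d$-dimensional signal detection around $Me_1$, so $\rho^*\gtrsim M$.

**Classes without a margin.** Let $\mathcal E$ be the centred ball of radius $M$ in $\mathbb R^d$, and let $\Theta=\mathcal E\cup[-2M,2M]e_1$. Then $\rho_0\asymp M$, whereas $|Y_1|$ gives $\rho^*(\mathcal E,\Theta)\lesssim n^{-1/2}$. So the margin in Theorem 3.4 cannot simply be removed.

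**Open problems.** The set $\widehat S$ comes from a minimax theorem, and we do not know how to compute it efficiently in general. For ellipsoids that are not aligned, we prove only the upper bound of Theorem 3.2.

## 5. Proof of Theorem 3.1

### 5.1 General preparations

Multiplying all data and sets by a constant changes $n$, so we may normalise $n$ as convenient. By adding and subtracting independent Gaussian noise, $Y$ can be split into $m$ independent copies with $n/m$ in place of $n$. Since $\Theta/\sqrt m\subseteq\Theta$,
$$\delta_{n/m}(w)\le\sqrt m\,\delta_n(w). \tag{5.1}$$

Now let $n=1$. By the inequalities of Le Cam and Jensen, every test between two laws $\mathbb P$ and $\mathbb Q$ has total error at least
$$\frac12\Big(\int\sqrt{\mathrm d\mathbb P\,\mathrm d\mathbb Q}\Big)^2\ge\frac12\Big(\int\Big(\frac{\mathrm d\mathbb Q}{\mathrm d\mathbb P}\Big)^2\mathrm d\mathbb P\Big)^{-1}.$$
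We have $\frac12e^{-L/2}>\eta$. So two points at distance at most $\sqrt{L/2}$ cannot be distinguished with total error $\eta$.

Applying the same bound to a prior with independent random signs gives the following. If $f,f'$ are independent draws from a finitely supported law on $\{f\in\Theta:\|f\|_w>\delta(w)\}$, then
$$\mathbb E\prod_i\cosh(f_if_i')>e^{L/2}. \tag{5.2}$$

Finally, let $S$ be finite, $q=\|P_Sf\|_w^2$ and $x>0$. The inequality of Laurent and Massart [18, Lemma 1], with a Gaussian tail bound for the cross term, shows that with probability at least $1-4e^{-x}$,
$$\Big|\sum_{i\in S}w_i(Y_i^2-1)-q\Big|\le\frac q2+2\Big(x\sum_{i\in S}w_i^2\Big)^{1/2}+6x. \tag{5.3}$$

### 5.2 A second-moment inequality for predictable censoring

**Lemma 5.1.** Let $f,b_1,\dots,b_N$ be random variables with finitely many values, where the values of each $b_k$ lie in an interval of length one. Let $\mathcal G_k=\sigma(b_1,\dots,b_k)$, and suppose that
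$$\varepsilon_k:=\mathbb E[b_k\mid f,\mathcal G_{k-1}]\in[0,1].$$
Put $\bar\varepsilon_k=\mathbb E[b_k\mid\mathcal G_{k-1}]$, and let $\theta_k\in\{0,1\}$ be $\mathcal G_{k-1}$-measurable. Define the following functions of $f$:
$$X_k=\big(\mathbb E[\sqrt{\theta_k\varepsilon_k}\mid f]\big)^2,\qquad G=\mathbb E\Big[\sum_k\theta_k\bar\varepsilon_k^2\,\Big|\,f\Big].$$
If primes refer to an independent copy $f'$ of $f$, then
$$\mathbb E\exp\Big(\frac1{24}\sum_kX_kX_k'-G-G'\Big)\le1 .$$

**Proof.** For $0\le j\le N$ and $k>j$ put
$$X_{j,k}=\big(\mathbb E[\sqrt{\theta_k\varepsilon_k}\mid f,\mathcal G_j]\big)^2,\qquad G_j=\mathbb E\Big[\sum_{k>j}\theta_k\bar\varepsilon_k^2\,\Big|\,f,\mathcal G_j\Big],$$
$$H_j=\exp\Big(\frac1{24}\sum_{k>j}X_{j,k}X_{j,k}'-G_j-G_j'\Big).$$
Let $J_j$ be the mean of $H_j$ when $f,f'$ are drawn independently from the posterior given $\mathcal G_j$. Then $J_N=1$, and the claim is $J_0\le1$. So it suffices to prove $J_{j-1}\le\mathbb E[J_j\mid\mathcal G_{j-1}]$.

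Condition on $\mathcal G_{j-1}$, and drop the index $j$ from $b,\varepsilon,\bar\varepsilon,\theta$. Put $z=\theta\varepsilon=X_{j-1,j}$ and $\tilde b=b-\varepsilon$, so that $|\tilde b|\le1$.

*A lower bound on $\mathbb EJ_j$.* As a function of two pairs $(f,b)$ and $(f',b')$, the kernel $H_j$ is positive semidefinite. Write it as $\langle\Phi(f,b),\Phi(f',b')\rangle$. Then $J_j=\|\mathbb E[\Phi\mid b]\|^2$. Since $\operatorname{Var}b\le1$, Bessel's inequality gives
$$\mathbb EJ_j\ge\|\mathbb E\Phi\|^2+\|\mathbb E(b-\bar\varepsilon)\Phi\|^2 .$$
From $z=\theta(b-\bar\varepsilon)-\theta\tilde b+\theta\bar\varepsilon$ we get
$$\|\mathbb Ez\Phi\|^2\le3\|\mathbb E(b-\bar\varepsilon)\Phi\|^2+3\|\mathbb E\tilde b\Phi\|^2+3\theta\bar\varepsilon^2\|\mathbb E\Phi\|^2 .$$
Therefore
$$e^{2\theta\bar\varepsilon^2}\,\mathbb EJ_j\ \ge\ \|\mathbb E\Phi\|^2+\tfrac1{12}\|\mathbb Ez\Phi\|^2-\tfrac14\|\mathbb E\tilde b\Phi\|^2\ =\ \mathbb E\big[(1+\tfrac1{12}zz')\,D\,H_j\big]. \tag{5.4}$$
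In the last expression $(f,b)$ and $(f',b')$ are independent, and
$$D=1-\varkappa\,\tilde b\tilde b',\qquad \varkappa=(4+zz'/3)^{-1}\le\tfrac14 .$$

*Comparison with $H_{j-1}$.* Condition also on $f,f'$. Then $D$ is a probability density that leaves the marginal laws of $b$ and $b'$ unchanged.

Let $V=V(b)\ge0$ and $a^2=\operatorname{Var}V/\mathbb EV^2\in[0,1]$, with $a=0$ if $V=0$. By Cauchy–Schwarz,
$$|\mathbb E\tilde bV^2|\le\mathbb E|V^2-(\mathbb EV)^2|\le2a\,\mathbb EV^2 .$$
Let $V'=V'(b')\ge0$ be a second such function, with corresponding quantity $a'$. Since $1-aa'\ge(1-a^2)(1-a'^2)$,
$$\mathbb E[DV^2V'^2]\ge(1-aa')\,\mathbb EV^2\,\mathbb EV'^2\ge(\mathbb EV)^2(\mathbb EV')^2 .$$
This is an elementary instance of reverse hypercontractivity. For $V=\sqrt{X_{j,k}}$ and $V'=\sqrt{X'_{j,k}}$ it reads
$$\mathbb E[DX_{j,k}X'_{j,k}]\ge X_{j-1,k}X'_{j-1,k}.$$
Also $\mathbb E[DG_j]=G_{j-1}-\theta\bar\varepsilon^2$, and likewise for $G_j'$. Jensen's inequality under the density $D$, together with $1+zz'/12\ge e^{zz'/24}$, now gives
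$$(1+\tfrac1{12}zz')\,\mathbb E[DH_j\mid f,f']\ge e^{2\theta\bar\varepsilon^2}H_{j-1}.$$
Inserting this in (5.4) completes the proof. $\square$

### 5.3 Reduction to bounded observations

To handle coefficients of any size, we turn each Gaussian coordinate into a sequence of bounded variables. For $y\ge0$ put
$$\psi_1(y)=\min(y,1),\qquad \psi_k(y)=\mathbf 1\{y\ge2k\}\quad(k\ge2).$$

**Lemma 5.2.** Let $Z\sim\mathcal N(\pm\sqrt y,1)$ and $\zeta\sim\mathcal N(0,1)$ be independent. Put
$$U=\frac{Z^2+\zeta^2}2,\qquad I_k=\mathbf 1\{U>k\},\qquad b_k=I_k-\frac{I_{k-1}}e,\qquad \varepsilon_k=\mathbb E[b_k\mid b_1,\dots,b_{k-1}].$$
Then:

1. $0\le\varepsilon_k\le\min(1,y)$ and $\sum_k\mathbb E\varepsilon_k\le y/2$.
2. For each $k\ge1$, $\varepsilon_k\ge\psi_k(y)/8$ with probability at least $1/2$.

**Proof.** The variable $U$ has a Gamma law with shape $1+K$, where $K\sim\mathrm{Poisson}(y/2)$. Hence $\mathbb P(U>u)=e^{-u}g(u)$, with
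$$g(u)=\sum_{j\ge0}\mathbb P(K\ge j)\frac{u^j}{j!},\qquad\text{and}\qquad \varepsilon_k=\frac{I_{k-1}}e\Big(\frac{g(k)}{g(k-1)}-1\Big).$$
Since $\mathbb P(K\ge j+1)\le\frac y2\mathbb P(K\ge j)$, we have $0\le g'\le\frac y2g$. Thus $0\le\varepsilon_k\le\min\{1,(e^{y/2}-1)/e\}\le y$. Moreover,
$$\sum_k\mathbb E\varepsilon_k=\sum_ke^{-k}\big(g(k)-g(k-1)\big)\le\int_0^\infty e^{-u}g'(u)\,\mathrm du=\mathbb EK=\frac y2 .$$

For the second claim, $\varepsilon_1\ge(1-e^{-y/2})/e\ge\psi_1(y)/8$. If $k\ge2$ and $y\ge2k$, then $\mathbb P(U>k)\ge1/2$. So $\mathbb P(I_{k-1}=1)\ge1/2$, and on this event $\varepsilon_k\ge1/2-1/e>1/8$. If $k\geq2$ and $y<2k$, there is nothing to prove. $\square$

The next lemma leads back to the Gaussian second moment.

**Lemma 5.3.** For each $c_1>0$ there is $c_2\in(0,1]$ such that, for every $N$ and every finitely supported non-negative measure $\mu$ on $[0,\infty)^N$,
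$$\iint\prod_i\cosh\big(c_2\sqrt{y_iy_i'}\big)\,\mathrm d\mu\,\mathrm d\mu\le\iint\exp\Big(c_1\sum_{i,k}\psi_k(y_i)\psi_k(y_i')\Big)\mathrm d\mu\,\mathrm d\mu .$$

**Proof.** For scalar $y$ put $k(y)=\max(1,\lfloor y/2\rfloor)$ and $\bar y=4k(y)\psi_1(y)$, so that $\bar y\ge y$. Consider the kernels
$$K_1(y,y')=\cosh\big(c_2\sqrt{\bar y\bar y'}\big),\qquad K_2(y,y')=1+2k(y)^2\,\mathbf 1\{k(y)=k(y')\}\,\big(K_1(y,y')-1\big).$$
The kernel $K_1-1$ is positive semidefinite, and $\sum_k1/(2k^2)\le1$. Split a signed measure according to the value of $k(y)$ and apply Cauchy–Schwarz: this shows that $K_2-K_1$ is positive semidefinite. By telescoping, so is $K_2^{\otimes N}-K_1^{\otimes N}$.

The integrand on the left of the claim is at most $K_1^{\otimes N}$. It therefore remains to show that $K_2\le\exp(c_1\sum_k\psi_k(y)\psi_k(y'))$ pointwise. This is clear if $k(y)\ne k(y')$.

Let $k(y)=k(y')=k$ and $p=\psi_1(y)\psi_1(y')$, so that $p=1$ unless $k=1$. The sum in the exponent equals $kp$, and
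$$K_2\le1+2k^2p\,\big(\cosh(4c_2k)-1\big).$$
Now $2k^2(\cosh(4c_2k)-1)\le16c_2^2k^4e^{4c_2k}$. For $c_2$ small enough, this is at most $c_1$ when $k=1$, and at most $e^{c_1k}-1$ for all $k\ge2$. $\square$

### 5.4 A bound on the Bayes risk

**Proposition 5.4.** Let $n=1$, $\Delta>\delta(w)^2$ and $\tau_i=Lw_i/\Delta$. For every finitely supported prior on $\Theta$ and every $N$,
$$\sum_{i\le N}w_i\,\mathbb E\min\big(\mathbb E[f_i^2\mid Y],\tau_i\big)\le C\Delta .$$

**Proof.** Embed the observation in the process $Y_i(u)=uf_i+\beta_i(u)$, $u\ge0$, where the $\beta_i$ are independent Brownian motions. Let $(\mathcal F_u)$ be its filtration and $m_i(u)=\mathbb E[f_i^2\mid\mathcal F_u]$. For integers $j\ge0$ put
$$\mathcal R_j(u)=2^{-j}\sum_{i\le N}w_i\,\mathbb E\min\big(m_i(u),2^j\tau_i\big),\qquad \mathcal R=\mathcal R_0 .$$
Each $m_i$ is a martingale, so each $\mathcal R_j$ is non-increasing. Also $\mathcal R_j\le\mathcal R\le\mathcal R(0)<\infty$. Since $Y(1)$ is sufficient for $\mathcal F_1$, we have to bound $\mathcal R(1)$.

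Fix $u\ge0$ and $\gamma\in(0,1]$. In Steps 1–3 everything is conditional on $\mathcal F_u$, and all sums run over $i\le N$. We write $m_i=m_i(u)$ and $\mathcal B=\sum_iw_i\min(m_i,\tau_i)$.

*Step 1: observation windows.* Let $j_i$ be the least integer $j\ge0$ with $m_i\le2^j\tau_i$. Put
$$\mu_i=2^{j_i}\tau_i,\qquad \gamma_i=2^{-j_i}\gamma,\qquad y_i=\gamma_if_i^2 .$$
Then $\gamma_i\mu_i=\gamma\tau_i$, and
$$\tfrac12\gamma\mathcal B\le\sum_iw_i\gamma_im_i\le\gamma\mathcal B. \tag{5.5}$$

Apply Lemma 5.2 to $Z_i=(Y_i(u+\gamma_i)-Y_i(u))/\sqrt{\gamma_i}$, with independent auxiliary variables $\zeta_i$. Keep the variables $b_{i,k}$ for $k\le k_0$, where $k_0\ge1$ exceeds every possible value of $y_i/2$. List the coordinates $i$ in order of increasing $\gamma_i$, and within each coordinate list the $b_{i,k}$ by increasing $k$. Let $\mathcal G_{i,k}^-$ be generated by the variables preceding $b_{i,k}$. This ordering ensures that
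$$\mathcal G_{i,k}^-\subseteq\mathcal F_{u+\gamma_i}\vee\sigma(\zeta). \tag{5.6}$$

We use Lemma 5.1 with
$$\theta_{i,k}=\mathbf 1\big\{\mathbb E[f_i^2\mid\mathcal G_{i,k}^-]\le2\mu_i\big\}.$$
Lemma 5.2 gives $\theta_{i,k}\bar\varepsilon_{i,k}\le2\gamma_i\mu_i=2\gamma\tau_i$ and $\sum_k\mathbb E\bar\varepsilon_{i,k}\le\gamma_im_i/2$. Hence, by (5.5),
$$\mathbb EG\le\gamma\sum_i\tau_i\gamma_im_i\le\gamma^2L\mathcal B/\Delta. \tag{5.7}$$

*Step 2: the uncensored part of the signal is small.* Let $\Sigma_i$ be the event that $\theta_{i,k}=1$ for all $k\le k_0$. Define
$$\tilde y_i=y_i\,\mathbf 1\{\mathbb P(\Sigma_i\mid f)\ge3/4\},\qquad M=\sum_iw_i\tilde y_i .$$
These are functions of $f$ alone. If $\tilde y_i>0$, then given $f$, the event $\Sigma_i\cap\{\varepsilon_{i,k}\ge\psi_k(y_i)/8\}$ has probability at least $1/4$. So in all cases $X_{i,k}\ge\psi_k(\tilde y_i)/128$.

Apply Lemma 5.1, and then Lemma 5.3 with $c_1=1/(24\cdot128^2)$ to the law of $\tilde y$ weighted by $e^{-G}$. We obtain
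$$\mathbb E\Big[e^{-G-G'}\prod_i\cosh\big(c_2\sqrt{\tilde y_i\tilde y_i'}\big)\Big]\le1. \tag{5.8}$$

For integers $p\ge1$ let
$$\Omega_p=\{c_2M\ge p\Delta,\ \ G\le(p+1)L/8\}.$$
On $\Omega_p$, the vector with coordinates $\sqrt{c_2\tilde y_i/p}$ for $i\le N$, and zero otherwise, belongs to $\Theta$ by solidity. Its squared $w$-norm is at least $\Delta$. Suppose $\mathbb P(\Omega_p)>0$. Then (5.2), the inequality $\cosh(px)\ge\cosh(x)^p$ and Jensen's inequality give
$$\mathbb E\Big[\prod_i\cosh\big(c_2\sqrt{\tilde y_i\tilde y_i'}\big)\,\Big|\,f,f'\in\Omega_p\Big]\ge e^{pL/2}.$$
Comparing with (5.8), we find $\mathbb P(\Omega_p)\le e^{-(p-1)L/8}$.

By considering $p=\lfloor c_2M/\Delta\rfloor$, we see that
$$\frac{c_2M}{\Delta}\le1+\frac{8G}L+\sum_{p\ge1}(p+1)\mathbf 1_{\Omega_p}.$$
Taking expectations and using (5.7),
$$\mathbb EM\le C\Delta+C\gamma^2\mathcal B. \tag{5.9}$$

*Step 3: censoring lowers the risk.* Markov's inequality gives $\mathbf 1\{\mathbb P(\Sigma_i\mid f)<3/4\}\le4\mathbb P(\Sigma_i^c\mid f)$. Hence
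$$\mathbb E\tilde y_i\ge\gamma_i\big(m_i-4\,\mathbb E[f_i^2\mathbf 1_{\Sigma_i^c}]\big).$$
Let $\tilde m$ be the martingale $k\mapsto\mathbb E[f_i^2\mid\mathcal G_{i,k}^-]$, stopped when it first exceeds $2\mu_i$, or at $k_0$ if it never does. On $\Sigma_i^c$ we have $\tilde m\le2(\tilde m-\mu_i)_+$. Optional stopping, (5.6) and Jensen's inequality yield
$$\mathbb E[f_i^2\mathbf 1_{\Sigma_i^c}]=\mathbb E[\tilde m\mathbf 1_{\Sigma_i^c}]\le2\,\mathbb E\big(m_i(u+\gamma_i)-\mu_i\big)_+=2D_{i,j_i},$$
where
$$D_{i,j}=\min(m_i,2^j\tau_i)-\mathbb E\min\big(m_i(u+2^{-j}\gamma),2^j\tau_i\big).$$
The last equality uses $m_i\le\mu_i$. All the $D_{i,j}$ are non-negative by concavity. So (5.5) implies
$$\mathbb EM\ge\tfrac12\gamma\mathcal B-8\gamma\sum_{j\ge0}2^{-j}\sum_iw_iD_{i,j}. \tag{5.10}$$

*Step 4: integration over time.* Combine (5.9) and (5.10), and average over $\mathcal F_u$. For $\gamma$ below a universal constant, the term $C\gamma^2\mathcal B$ can be absorbed, and
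$$\mathcal R(u)\le\frac{C\Delta}\gamma+32\sum_{j\ge0}\big(\mathcal R_j(u)-\mathcal R_j(u+2^{-j}\gamma)\big).$$
Integrate over $u\in[T/2,T]$, where $T\le1$. By monotonicity, the integral of the $j$th difference is at most $2^{-j}\gamma\,\mathcal R(T/2)$. Thus
$$\mathcal R(T)\le\frac{C\Delta}{\gamma}+\frac{128\gamma}{T}\,\mathcal R(T/2).$$
Take $\gamma=cT$ with $c$ small enough. Then $\mathcal R(T)\le C\Delta/T+\frac14\mathcal R(T/2)$. Iterating from $T=1$ gives, for every $p$,
$$\mathcal R(1)\le C\Delta\sum_{j<p}2^{-j}+4^{-p}\mathcal R(0).$$
Letting $p\to\infty$ finishes the proof. $\square$

### 5.5 Conclusion

**A rule that is good in expectation.** Keep the notation of Proposition 5.4. Consider rules that put each $i$ into a set $S$ with probability $\pi_i(Y)\in[0,1]$. Their truncated risk is
$$\sum_{i\le N}w_i\,\mathbb E_f\big[f_i^2(1-\pi_i)+\tau_i\pi_i\big].$$
The set of rules is convex, and it is compact in the product of the weak-$*$ topologies of $L_\infty(\mathbb P_0)$. The truncated risk is affine and continuous in the rule, because $\mathbb P_f\ll\mathbb P_0$.

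Proposition 5.4 bounds the corresponding Bayes risk by $C\Delta$. By the minimax theorem, for every finite $\Theta_0\subseteq\Theta$ and every $N$, some rule has truncated risk at most $C\Delta$ on $\Theta_0$. By the finite intersection property, one rule works for all $f\in\Theta$ and all $N$. It satisfies
$$\sup_{f\in\Theta}\mathbb E_f\Big[\|f-P_Sf\|_w^2+\frac L\Delta\sum_{i\in S}w_i^2\Big]\le C\Delta. \tag{5.11}$$

**Many candidates.** Still with $n=1$, write $\bar\delta=\bar\delta(w)$ and fix $f\in\Theta$. Call $S$ *good* if
$$\|f-P_Sf\|_w^2\le C_1\bar\delta^2\qquad\text{and}\qquad\sum_{i\in S}w_i^2\le C_1\bar\delta^4/L .$$
By (5.1), rescaling, (5.11) and Markov's inequality, we can choose a universal $C_1$ and a rule that, from data with noise variance $4$, returns a good set with probability at least $1/2$.

Split $Y$ into two copies $Y^{(1)},Y^{(2)}$ with noise variance $2$. Apply the rule to $Y^{(1)}+\sqrt2\,\zeta^{(j)}$ for $1\le j\le\lceil\eta^{-11}\rceil$, where the $\zeta^{(j)}$ are independent standard Gaussian sequences. This gives sets $S_j$. Replace by $\emptyset$ any set that violates the second condition above.

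We use Borell's dimension-free inequality [5, 21]. It states that for standard Gaussian vectors $\xi,\xi'$ with cross-covariance $\varrho I$, $\varrho\ge0$, and for $F,F'\ge0$,
$$\mathbb E[F(\xi)F'(\xi')]\ge\|F\|_p\|F'\|_p\qquad\text{if }0<p\le1-\varrho .$$
Here $\varrho=1/\sqrt2$, and we take $p=1/4$. Let $F$ be the indicator of the event
$$\{\mathbb P(S_1\text{ is good}\mid Y^{(1)})\le\eta^9\},$$
and let $\alpha$ be the probability of this event. Let $F'$ be the conditional probability that the rule returns a good set, given its input. Since $0\le F'\le1$ and $\mathbb EF'\ge1/2$, we have $\|F'\|_{1/4}\ge1/16$. So $\eta^9\alpha\ge\alpha^4/16$.

Given $Y^{(1)}$, the sets $S_j$ are independent. Hence the probability that none of them is good is at most
$$(16\eta^9)^{1/3}+e^{-\eta^{-2}}\le\eta/16 .$$

**Selection.** Let $q_{jl}=\|P_{S_l\setminus S_j}f\|_w^2$, and estimate it by
$$Q_{jl}=\sum_{i\in S_l\setminus S_j}w_i\big((Y_i^{(2)})^2-2\big).$$
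Use (5.3) with $x=CL$ and a union bound. With probability at least $1-\eta/16$,
$$|Q_{jl}-q_{jl}|\le q_{jl}/2+C\bar\delta^2\qquad\text{for all }j,l .$$
Let $\hat\jmath$ minimise $\max_lQ_{jl}$, and put $\widehat S=S_{\hat\jmath}$. If $S_{j^*}$ is good, then $q_{j^*l}\le C_1\bar\delta^2$ for all $l$. It follows that $Q_{\hat\jmath j^*}\le\max_lQ_{j^*l}\le C\bar\delta^2$, and so $q_{\hat\jmath j^*}\le C\bar\delta^2$. Therefore
$$\|f-P_{\widehat S}f\|_w^2\le q_{\hat\jmath j^*}+\|f-P_{S_{j^*}}f\|_w^2\le C\bar\delta^2 .$$
The size bound holds by construction, and $\widehat S$ is finite because $\inf_iw_i>0$. $\square$

## 6. Proof of Theorems 3.2 and 3.3

We normalise $n=3$, so that the three copies of the data have unit noise. By (5.1), applying Theorem 3.1 to the first copy changes only its constants.

### 6.1 Geometry of the ellipsoid

**Lemma 6.1.** Let $A$ be injective and $d=\operatorname{dist}(v,A\mathbb B)$. Then for all $\lambda\ge0$,
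$$\phi_v(\lambda)\le2d\,\|W_\lambda v\|-\|W_\lambda v\|^2\le d^2. \tag{6.1}$$
There is $\lambda_v\ge0$ with $\phi_v(\lambda_v)=\|W_{\lambda_v}v\|^2=d^2$. If $d>0$, then $\lambda_v>0$, $\|AW_{\lambda_v}v\|=\lambda_v$, and $v-W_{\lambda_v}v$ is the point of $A\mathbb B$ nearest to $v$.

**Proof.** Let $\lambda>0$ and $y=W_\lambda v$. Then $v=y+A^2y/\lambda$, so
$$\phi_v(\lambda)=\|y\|^2+\|Ay\|^2/\lambda-\lambda .$$
For $g\in A\mathbb B$ we have $2\langle g,y\rangle\le2\|Ay\|\le\|Ay\|^2/\lambda+\lambda$. This rearranges to $\phi_v(\lambda)\le2\langle v-g,y\rangle-\|y\|^2$. Taking $g$ nearest to $v$ gives (6.1).

If $d=0$, take $\lambda_v=0$. Otherwise, by the spectral theorem, $\|AW_\lambda v\|/\lambda$ decreases continuously from $\|A^{-1}v\|\in(1,\infty]$ to $0$. Let $\lambda_v$ be the point where it equals $1$, and let $y=W_{\lambda_v}v$. Then $v-y=A(Ay/\lambda_v)\in A\mathbb B$, so $d\le\|y\|$. Also $\phi_v(\lambda_v)=\|y\|^2$, so (6.1) gives $\|y\|\le d$. $\square$

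### 6.2 Uniform concentration of the statistic

Condition on $\widehat S$. Write $P=P_{\widehat S}$ and $v=Pf-h_0$, and set $W_\infty=I$.

**Lemma 6.2.** Let $\Lambda\in(0,\infty]$ and $b>0$. With probability at least $1-\eta/8$, for all finite $\lambda\in[0,\Lambda]$,
$$|\widehat\phi(\lambda)-\phi_v(\lambda)|\le C_0\Big(\sqrt L\,\|W_\Lambda P\|_{\mathrm{HS}}+L+\sqrt L\,\Big(b+\frac{\|W_\lambda v\|^2}b\Big)\Big),$$
where $C_0$ is universal.

**Proof.** With $\xi',\xi''$ the noises of $Y',Y''$,
$$\widehat\phi(\lambda)-\phi_v(\lambda)=\langle W_\lambda v,P(\xi'+\xi'')\rangle+\langle W_\lambda P\xi',P\xi''\rangle .$$
Fix any vector $g$ and put $y_\lambda=W_\lambda g$. The operators $W_\lambda$ commute and increase with $\lambda$. So for $\lambda\le\lambda'$,
$$\|P(y_{\lambda'}-y_\lambda)\|^2\le\|y_{\lambda'}\|^2-\|y_\lambda\|^2 .$$
Thus, for standard Gaussian $\xi$, the process $\langle y_\lambda,P\xi\rangle$ has increments no larger in variance than those of a Brownian motion at the times $\|y_\lambda\|^2$. By the Sudakov–Fernique inequality [1], its expected supremum over $\{\lambda:\|y_\lambda\|\le b\}$ is at most $b$. Gaussian concentration [1] then gives
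$$\mathbb P\Big(\sup_{\lambda:\,\|y_\lambda\|\le b}|\langle y_\lambda,P\xi\rangle|>b(1+\sqrt{2x})\Big)\le2e^{-x}. \tag{6.2}$$

For the linear term, apply (6.2) with $g=v$, radius $2^jb$ and $x=C4^jL$, for all $j\ge0$. For each $\lambda$, use the least $j$ with $\|W_\lambda v\|\le2^jb$. The resulting bound is
$$C4^jb\sqrt L\le C\sqrt L\,\big(b+4\|W_\lambda v\|^2/b\big).$$

For the quadratic term, apply (6.2) conditionally on $\xi'$, with $g=P\xi'$, radius $\|W_\Lambda P\xi'\|$ and $x=CL$. By Gaussian concentration, this radius is at most $\|W_\Lambda P\|_{\mathrm{HS}}+C\sqrt L$ with probability at least $1-\eta/16$. For large $C$, the remaining failure probabilities sum to at most $\eta/16$. $\square$

### 6.3 Conclusion

**Proof of Theorem 3.2.** Let $\delta=\delta(\mathbf 1)$. Solidity and the two-point bound of Section 5.1 give $\delta\ge\min(\|f\|,\sqrt{L/(2n)})$ for every $f\in\Theta$.

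If $\delta<\sqrt{L/(2n)}$, then $\|f\|\le\delta$ on $\Theta$, and $\widehat d=\operatorname{dist}(0,\mathcal E)$ suffices. So assume $\delta\ge\sqrt{L/(2n)}$, which gives $\bar\delta(\mathbf 1)\le C\delta$ and $\sqrt L\le C\delta$. Replacing $A$ by $A+\delta I$ changes distances to $\mathcal E$ by at most $\delta$. So we may assume that $A$ is injective.

Take $\widehat S$ from Theorem 3.1 with $w=\mathbf 1$, and define
$$\widehat d^{\,2}=\sup_{\lambda\ge0}\widehat\phi(\lambda)\ge0,\qquad d=\operatorname{dist}(Pf,\mathcal E).$$
Apply Lemma 6.2 with $\Lambda=\infty$ and $b=d+2C_0\sqrt L$, and put $\alpha=C_0\sqrt L/b\le1/2$. Since $\sqrt L\,\|P\|_{\mathrm{HS}}\le C\delta^2$, we get
$$|\widehat\phi(\lambda)-\phi_v(\lambda)|\le C\delta(d+\delta)+\alpha\|W_\lambda v\|^2\qquad\text{for all }\lambda .$$
By (6.1), for all $\lambda$,
$$\phi_v(\lambda)+\alpha\|W_\lambda v\|^2\le\frac{d^2}{1-\alpha}\le d^2+2\alpha d^2 .$$
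At $\lambda=\lambda_v$, we have $\phi_v(\lambda)-\alpha\|W_\lambda v\|^2=d^2-\alpha d^2$. Since $\alpha d^2\le C\delta d$, it follows that $|\widehat d^{\,2}-d^2|\le C\delta(d+\delta)$. Hence $|\widehat d-d|\le C\delta$.

Finally, $|d-\operatorname{dist}(f,\mathcal E)|\le\|f-Pf\|\le C\delta$ by Theorem 3.1. The total failure probability is at most $\eta/4$. This proves the claim on $\widehat d$. Rejecting when $\widehat d>C\delta$ then gives $\rho^*\le2C\delta$. $\square$

**Proof of Theorem 3.3.** The test that never rejects shows $\rho^*\le d_{\max}$.

Now let $\rho=K(r+\sqrt L)$, where $K\ge1$ is a large universal constant, and let $\Lambda=\ell\rho$. By (2.1) and (2.2), $\delta(w^\Lambda)^2\le\rho r$. So $\bar\delta(w^\Lambda)^2\le C\rho^2/K$. Take $\widehat S$ from Theorem 3.1 with $w=w^\Lambda$. Its size bound gives, for every $f\in L_2$,
$$\sqrt L\,\|W_\Lambda P\|_{\mathrm{HS}}+L\le C\rho^2/K .$$
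We reject when $\sup_{\lambda\le\Lambda}\widehat\phi(\lambda)\ge\rho^2/2$.

*Type-I error.* If $f\in\mathcal E$, then $v=Pf\in\mathcal E$, and (6.1) gives $\phi_v(\lambda)\le-\|W_\lambda v\|^2$. Apply Lemma 6.2 with $b=C_0\sqrt L$. With probability at least $1-\eta/8$,
$$\sup_{\lambda\le\Lambda}\widehat\phi(\lambda)\le C\rho^2/K<\rho^2/2 .$$

*Type-II error.* Let $f\in\Theta$ with $d=\operatorname{dist}(f,\mathcal E)>\rho$. By Lemma 6.1, its nearest point $g\in\mathcal E$ has coordinates $g_i=a_i^2f_i/(\lambda_f+a_i^2)$ and lies in $\mathcal S$. By solidity, $g\in\Theta$. Since $A^{-2}g=W_{\lambda_f}f/\lambda_f$, we have $\ell(g)=\lambda_f/d$. Hence $\lambda_f\le\ell d$.

Put $\lambda=\lambda_f\rho/d$, so that $\lambda\le\Lambda$. The function $\phi_f$ is concave and vanishes at $0$, so $\phi_f(\lambda)\ge\rho d$. Moreover,
$$\phi_v(\lambda)\ge\phi_f(\lambda)-\|f-Pf\|^2_{w^\Lambda},\qquad \|W_\lambda v\|\le\|W_{\lambda_f}f\|=d .$$
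Apply Theorem 3.1, and Lemma 6.2 with $b=d$. With probability at least $1-\eta/4$,
$$\widehat\phi(\lambda)\ge\rho d-C\rho^2/K-2C_0\sqrt L\,d\ge\rho d\,(1-C/K)\ge\rho^2/2 .\qquad\square$$

## 7. Proof of Theorem 3.4 and Corollary 3.5

### 7.1 Reduction to signal detection

Let $n=1$.

**The term $\sqrt L$.** Take $f\in\Theta\setminus\mathcal E$ with nearest point $g\in\mathcal E$. The segment from $g$ to $f$ lies in $\Theta$ by solidity, and $g$ is the nearest point of $\mathcal E$ to each of its elements. The two-point bound of Section 5.1 gives
$$\rho^*(\mathcal E,\Theta')\ge\min\big(d_{\max},\sqrt{L/2}\big). \tag{7.1}$$

**The term $r$.** We may assume $\ell(h)>0$. Let $\rho>\rho^*(\mathcal E,\Theta')$. Let $\varphi$ be a test at separation $\rho$ whose two error probabilities $\alpha,\beta$ satisfy $\alpha+\beta\le\eta$. Put $\lambda=\ell(h)\rho$. Since $h\in\mathcal S$,
$$\phi_h(\lambda)=-\sum_i\frac{\lambda^2h_i^2}{a_i^2(\lambda+a_i^2)}\ge-\frac{\lambda^2}{\ell(h)^2}=-\rho^2 .$$
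By (6.1), for every $v$,
$$\max_\pm\operatorname{dist}(h\pm v,\mathcal E)^2\ge\tfrac12\big(\phi_{h+v}(\lambda)+\phi_{h-v}(\lambda)\big)\ge\|v\|_{w^\lambda}^2-\rho^2 .$$
So if $v\in\epsilon\Theta$ and $\|v\|^2_{w^\lambda}>2\rho^2$, one of the points $h\pm v$ belongs to the alternative.

Given $Z=v+\xi$, apply $\varphi$ to $h+Z$ and to $h-Z$, and reject if either application rejects. This distinguishes $v=0$ from all such $v$, with error probabilities at most $2\alpha$ and $\beta$.

From $Y=f+\xi$ we can generate three independent copies of $Z$ with $v=\epsilon f/\sqrt3$. A majority vote has total error at most $12\alpha^2+3\beta^2\le12\eta^2\le\eta$. Hence
$$\delta(w^\lambda)^2\le6\rho^2/\epsilon^2 .$$

If $\lambda\le\ell r$, then (2.1) and (2.2) give $\delta(w^\lambda)^2\ge\rho r\,\ell(h)/\ell$. Therefore
$$\rho\ge\frac{\epsilon^2}{6}\,\frac{\ell(h)}{\ell}\,r .$$
If $\lambda>\ell r$, then $\rho>r$, and the same bound holds. Together with (7.1), this proves Theorem 3.4. $\square$

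### 7.2 Application to Sobolev balls

Let $\mathcal E=B_s(R)$ and $\Theta=B_t(R')$. Constants may now depend on $s,t,R,R'$.

Since $\Theta\not\subseteq\mathcal E$, some level $j_0$ satisfies $R2^{-j_0s}<R'2^{-j_0t}$. Let $h$ be a basis function of that level multiplied by $R2^{-j_0s}$. Then $h\in\mathcal S\cap(1-\epsilon)\Theta$ for some $\epsilon>0$, and $\ell(h)\asymp\ell\asymp d_{\max}\asymp1$. By convexity, $h+\epsilon\Theta\subseteq\Theta$. Theorems 3.3 and 3.4 therefore give $\rho^*\asymp\rho_0$, and it remains to solve (2.2).

Put $\kappa=(\sqrt L/n)^{2t/(4t+1)}\le1$, and let $J$ be the least integer $J\ge2$ with $2^{-Jt}\le\kappa$. Then
$$4^{-Jt}\asymp\sqrt{L2^J}/n\asymp\kappa^2 .$$
Let $w$ be a weight that takes a constant value $w_j$ on level $j$, with $w_j$ non-decreasing in $j$. We claim that
$$w_J\kappa^2\lesssim\delta(w)^2\lesssim\sup_{j\ge J}w_j4^{-jt}+L/n. \tag{7.2}$$

For the upper bound, use the test based on $\sum_{j\le J}w_j(\|P_jY\|^2-2^j/n)$. By (5.3), applied with the weights $w_j/w_J$, this statistic estimates its mean $q$ to within $q/2+Cw_J(\sqrt{L2^J}+L)/n$. The levels above $J$ contribute at most $R'^2\sup_{j>J}w_j4^{-jt}$ to $\|f\|_w^2$.

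For the lower bound, take the function supported on level $J$ with all squared coefficients equal to $c'\sqrt{L2^{-J}}/n$. For small $c'$ it lies in $\Theta$, and its squared $w$-norm is of order $w_J\kappa^2$. After rescaling to unit noise, the product in (5.2) is at most $\exp(c'^2L/2)\le e^{L/2}$. So its $w$-norm cannot exceed $\delta(w)$. This proves (7.2).

Now take $w=w^{\ell r}$, so that $r=\delta(w)$ and
$$w_j=\frac{\ell r}{\ell r+R^24^{-js}},\qquad w_J\asymp\min\big(1,\ r\kappa^{-2s/t}\big).$$
The lower bound in (7.2) gives $r\gtrsim\min(\kappa,\kappa^{2-2s/t})$.

If $s\le t$, then $w_j4^{-jt}$ is non-increasing in $j$. The upper bound in (7.2) then gives
$$r\lesssim\min(\kappa,\kappa^{2-2s/t})+\sqrt{L/n}.$$
If $s>t$, the minimum equals $\kappa$, and the same bound follows from $w_j\le1$. In both cases,
$$r+\sqrt{L/n}\asymp\kappa^{\max\{1,\,2-2s/t\}}+\sqrt{L/n}.$$
For $L\le n$ the right-hand side is at most $2$, so it is of the same order as $\rho_0$. This proves Corollary 3.5. $\square$
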